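\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mult}{\mathrm{mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetries of iterates of rational functions]{An elementary bound for symmetries of iterates of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rational function $F$, write $G(F)$ for the group of M\"obius transformations $\sigma$ for which $F\circ\sigma=\nu\circ F$ with $\nu$ a M\"obius transformation. Pakovich proved that if $A$ has degree $n\geq 2$ and is not conjugate to $z^{\pm n}$, then the orders of the groups $G(A^{\circ k})$, $k\geq 2$, admit a bound depending only on $n$. His proof relies on the theory of semiconjugate rational functions. We give a short proof that uses only the chain rule, the Riemann--Hurwitz formula, and the list of finite M\"obius groups. It yields the explicit estimate $|G(A^{\circ k})|<32n^2$.
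\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $A$ is a complex rational function of degree $n\geq 2$, and $A^{\circ k}$ is its $k$th iterate. We call $A$ a \emph{power map} if it is conjugate to $z^{n}$ or $z^{-n}$.

Given a rational function $F$ of degree at least two, consider the equation
\begin{equation}\label{sym}
F\circ\sigma=\nu\circ F
\end{equation}
in M\"obius transformations $\sigma$ and $\nu$. The transformations $\sigma$ occurring in its solutions form a group $G(F)$. Since $F$ is surjective, $\sigma$ determines $\nu$, and $\sigma\mapsto\nu$ is a homomorphism. As in \cite{sym}, we write $\widehat G(F)$ for its image, $\Sigma(F)$ for its kernel, and $\Aut(F)$ for the group of M\"obius transformations commuting with $F$. The unions of the groups $\Sigma(A^{\circ k})$ and of the groups $\Aut(A^{\circ k})$ over all $k\geq1$ are denoted by $\Sigma_\infty(A)$ and $\Aut_\infty(A)$.

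Pakovich (\cite{sym}, Theorem 1.1) proved that, unless $A$ is a power map, the groups $G(A^{\circ k})$, $k\geq 2$, are finite, with orders bounded in terms of $n$ alone. The purpose of this paper is to give an elementary proof of his theorem, in the following explicit form.

\begin{theorem}\label{main}
If $A$ is not a power map, then $|G(A^{\circ k})|<32n^2$ for every $k\geq 2$.
\end{theorem}

Following \cite{sym}, we treat the image and the kernel separately.

\begin{theorem}\label{image}
If $A$ is not a power map and $k\geq 2$, then the group $\widehat G(A^{\circ k})$ is finite, and each of its elements has order less than $4n$.
\end{theorem}

\begin{theorem}\label{kernel}
If $A$ is not a power map, then each element of $\Sigma_\infty(A)$ has order at most $4n-2$. Consequently, $|\Sigma_\infty(A)|\leq\max\{60,8n-4\}$.
\end{theorem}

The treatment of the image in \cite{sym} is already elementary. Our proof of Theorem \ref{image} is a shorter version of it, and keeps Pakovich's idea that the fibers of $A^{\circ k}$ over the critical values of $A$ are unusually small (\cite{sym}, Theorem 4.1).

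The difficulty lies in the kernel. In \cite{sym} it is shown that for $\sigma\in\Sigma_\infty(A)$ one can pass from $A$ to $A\circ\sigma$ by a chain of moves $U\circ V\to V\circ U$. The number of conjugacy classes reachable in this way is then bounded by the main theorem of \cite{fin}, which in turn depends on the description of semiconjugacies by orbifolds (\cite{semi}) and on genus estimates for curves with separated variables. Chebyshev polynomials and Latt\`es maps require separate arguments. A second approach in \cite{sym}, through the measure of maximal entropy and a theorem of Levin (\cite{lev}), gives the finiteness of $\Sigma_\infty(A)$ but no uniform bound. For functions with exactly two critical points, Koch, Lindsey, and Sharland (\cite{kls1}, \cite{kls2}) classified the groups $\Sigma(A^{\circ k})$ by elementary methods, and proved that their orders are at most $4n$ unless $A$ is a power map.

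We prove Theorem \ref{kernel} by a single count, which applies to all $A$ at once. An element $\sigma\in\Sigma_\infty(A)$ of order $d$ preserves the multiplicities of all sufficiently high iterates of $A$, a fact also exploited in \cite{kls2}. Hence, away from the fixed points of $\sigma$, the number of points where such an iterate has multiplicity at least $t\geq 2$ is divisible by $d$. The new step is to compare these numbers $N$ and $N'$ for two consecutive iterates. The chain rule gives $N'\leq nN+4n-2$, and for $d>4n-2$ divisibility removes the error term. The Riemann--Hurwitz formula then forces $A$ to be a power map.

The second section lists the classical facts that we need; no result of the papers discussed above is used in the proofs. The third section contains the proof of Theorem \ref{image} and an application to $\Aut_\infty(A)$. Theorems \ref{kernel} and \ref{main} are proved in the fourth section.

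\section{M\"obius groups and ramification}

A M\"obius transformation fixing three points is the identity. Therefore, a group of M\"obius transformations preserving a finite set with at least three points is finite. In particular, $\Sigma(F)$ is finite, since it preserves $F^{-1}\{0,1,\infty\}$.

A M\"obius transformation of finite order $d\geq 2$ is conjugate to $z\mapsto\varepsilon z$, where $\varepsilon$ is a primitive $d$th root of unity. Thus it has two fixed points, and all its other orbits have length exactly $d$. A finite group $\Gamma$ of M\"obius transformations is cyclic, dihedral, or isomorphic to $A_4$, $S_4$, or $A_5$ (\cite{klein}). Hence, if all its elements have order at most $d$, then
\begin{equation}\label{klein}
|\Gamma|\leq\max\{60,2d\}.
\end{equation}

We write $\mult_zF$ for the multiplicity of $F$ at $z$, and $c(F)$ for the set of critical values of $F$. The Riemann--Hurwitz formula
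\begin{equation}\label{rh}
\sum_{z\in\CP}(\mult_zF-1)=2\deg F-2
\end{equation}
shows that $A$ has at most $2n-2$ critical points, and at most two points of multiplicity $n$. Power maps will be recognized by the usual criterion.

\begin{lemma}\label{power}
If $A^{-1}(T)=T$ for a set $T$ of two points, then $A$ is a power map.
\end{lemma}

\begin{proof}
After a conjugation, $T=\{0,\infty\}$. Then $A$ has no zeros or poles in $\C^*=\C\setminus\{0\}$, so $A=az^{\pm n}$. Conjugating by a suitable map $z\mapsto\lambda z$ makes $a=1$.
\end{proof}

\section{Groups $\widehat G(A^{\circ k})$}

For a non-constant rational function $F$ and a point $y\in\CP$, set
$$
\delta_F(y)=\deg F-|F^{-1}\{y\}|=\sum_{F(z)=y}(\mult_zF-1).
$$
By \eqref{rh}, the values of $\delta_F$ add up to $2\deg F-2$. Since a point has at most $\deg H$ preimages under a non-constant rational function $H$, we also have
\begin{equation}\label{def}
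\delta_{F\circ H}(y)\geq\delta_F(y)\deg H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{image}]
Put $F=A^{\circ k}$ and
$$
V=\{y\in\CP:\ \delta_F(y)\geq n^{k-1}/2\}.
$$
The values of $\delta_F$ add up to less than $2n^k$, so $|V|<4n$. If \eqref{sym} holds, then $\sigma$ maps the fiber of $F$ over $y$ bijectively onto the fiber over $\nu(y)$. Hence $\widehat G(F)$ preserves $\delta_F$, and so preserves $V$. It is enough to show that $|V|\geq 3$. Indeed, $\widehat G(F)$ is then finite, and an element of order $d\geq 2$ has an orbit of length $d$ in $V$.

Suppose that $|V|\leq 2$. By \eqref{def}, $c(A)\subseteq V$. Since the values of $\delta_A$ are at most $n-1$ and add up to $2n-2$, the set $V$ consists of two points, each having a single preimage under $A$. At the preimage of $v\in V$, the function $A^{\circ 2}$ takes the value $A(v)$ with multiplicity at least $n$. Therefore, by \eqref{def},
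$$
\delta_F(A(v))\geq\delta_{A^{\circ 2}}(A(v))\,n^{k-2}\geq(n-1)n^{k-2}\geq n^{k-1}/2.
$$
Thus $V\subseteq A^{-1}(V)$. Both sets have two points, so they coincide, and $A$ is a power map by Lemma \ref{power}. This contradicts the hypothesis.
\end{proof}

The next statement is not needed for Theorem \ref{main}. It recovers Theorem 1.2 of \cite{sym} with an explicit bound; the argument for the inclusion is Pakovich's.

\begin{corollary}
If $A$ is not a power map, then $|\Aut_\infty(A)|\leq\max\{60,8n-2\}$, and $\nu(c(A))\subseteq c(A^{\circ 2})$ for all $\nu\in\Aut_\infty(A)$.
\end{corollary}

\begin{proof}
The group $\Aut_\infty(A)$ is the increasing union of the groups $\Aut(A^{\circ k})$ with $k=3!,4!,\dots$, and $\Aut(A^{\circ k})\subseteq\widehat G(A^{\circ k})$. So the bound follows from Theorem \ref{image} and \eqref{klein}. For the same $k$, if $y\notin c(A^{\circ 2})$, then
$$
\delta_{A^{\circ k}}(y)=\sum_{A^{\circ 2}(w)=y}\delta_{A^{\circ(k-2)}}(w)\leq 2n^{k-2}-2<n^{k-1},
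$$
whereas $\delta_{A^{\circ k}}\geq n^{k-1}$ on $c(A)$ by \eqref{def}. Since $\Aut(A^{\circ k})$ preserves $\delta_{A^{\circ k}}$, the inclusion follows.
\end{proof}

\section{Groups $\Sigma(A^{\circ k})$ and $G(A^{\circ k})$}

\begin{proof}[Proof of Theorem \ref{kernel}]
The finite groups $\Sigma(A^{\circ k})$ form an increasing sequence, so the second assertion follows from the first by \eqref{klein}.

Suppose that $\sigma\in\Sigma(A^{\circ k})$ has order $d>4n-2$. Conjugating $A$ and $\sigma$ by the same M\"obius transformation, we may assume that $\sigma$ fixes $0$ and $\infty$. For $j\geq k$ and an integer $t\geq 2$, set
$$
m_j(z)=\mult_zA^{\circ j},\qquad X_{j,t}=\{z\in\C^*:\ m_j(z)\geq t\}.
$$
Since $A^{\circ j}\circ\sigma=A^{\circ j}$, the finite set $X_{j,t}$ is invariant under $\sigma$. All orbits of $\sigma$ in $\C^*$ have length $d$, so $|X_{j,t}|$ is divisible by $d$.

The chain rule for $A^{\circ(j+1)}=A^{\circ j}\circ A$ gives $m_{j+1}(z)=m_j(A(z))\cdot\mult_zA$. Thus every point of $X_{j+1,t}$ is a critical point of $A$ or is mapped by $A$ into $X_{j,t}\cup\{0,\infty\}$. Hence
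$$
|X_{j+1,t}|\leq(2n-2)+n(|X_{j,t}|+2)<n|X_{j,t}|+d.
$$
Both $|X_{j+1,t}|$ and $n|X_{j,t}|$ are multiples of $d$, and therefore
\begin{equation}\label{key}
|X_{j+1,t}|\leq n|X_{j,t}|.
\end{equation}
On the other hand, \eqref{rh} gives
$$
\sum_{t\geq 2}|X_{j,t}|=\sum_{z\in\C^*}(m_j(z)-1)=2n^j-m_j(0)-m_j(\infty).
$$
When \eqref{key} is summed over $t\geq 2$, the terms $2n^{j+1}$ cancel, leaving
\begin{equation}\label{grow}
m_{j+1}(0)+m_{j+1}(\infty)\geq n\,m_j(0)+n\,m_j(\infty).
\end{equation}
Now the chain rule for $A^{\circ(j+1)}=A\circ A^{\circ j}$ gives
$$
m_{j+1}(z)=m_j(z)\cdot\mult_{A^{\circ j}(z)}A\leq n\,m_j(z).
$$
So \eqref{grow} forces $A$ to have multiplicity $n$ at every point of the set
$$
T=\{A^{\circ j}(0),\ A^{\circ j}(\infty):\ j\geq k\}.
$$

It follows that $|T|\leq 2$, and that each point of $T$ is the only point in its fiber of $A$. As $A(T)\subseteq T$, this implies that $A$ permutes $T$ and that $A^{-1}(T)=T$. Consequently, $0$ and $\infty$ lie in $(A^{\circ k})^{-1}(T)=T$. Thus $T$ has two points, and $A$ is a power map by Lemma \ref{power}, contrary to the hypothesis.
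\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The homomorphism $\sigma\mapsto\nu$ on $G(A^{\circ k})$ has finite kernel and, by Theorem \ref{image}, finite image. Hence $G(A^{\circ k})$ is finite. For $\sigma\in G(A^{\circ k})$, the corresponding $\nu$ has order $r<4n$ by Theorem \ref{image}, and $\sigma^{\circ r}\in\Sigma(A^{\circ k})$ has order less than $4n$ by Theorem \ref{kernel}. So $\sigma$ has order less than $16n^2$. Since $60<32n^2$, inequality \eqref{klein} gives $|G(A^{\circ k})|<32n^2$.
\end{proof}

\begin{remark}
The condition $k\geq 2$ was used only to exclude the case $|V|\leq 2$ in the proof of Theorem \ref{image}. Since $c(A)\subseteq V$, Theorems \ref{main} and \ref{image} also hold for $k=1$ whenever $A$ has at least three critical values. This covers the slightly more general Theorem 5.3 of \cite{sym}.
\end{remark}

We close with a known example (cf.\ \cite{kls2}, and \cite{sym} for $n=2$). It shows that for even $n$ the bound $4n-2$ in Theorem \ref{kernel} is within a factor of two of the best possible. We make no such claim about the quadratic bound in Theorem \ref{main}.

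\begin{example}
For even $n$, take
$$
A=\frac{z^n-1}{z^n+1}.
$$
Its critical points are $0$ and $\infty$, while its critical values are $\pm1$, so it is not a power map. With $\varepsilon=e^{\pi i/n}$, we have
$$
A(\varepsilon z)=1/A(z),\qquad A(1/z)=-A(z),\qquad A(-z)=A(z).
$$
Therefore $\Sigma(A^{\circ 3})$ contains the transformation $z\mapsto\varepsilon z$, which has order $2n$.
\end{example}

\end{document}
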